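\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\title{Collapse of existential fragments\\in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rfour}{$(\mathrm{R}4)$}
\newcommand\Lring{\mathfrak{L}_{\mathrm{ring}}}
\newcommand\Lval{\mathfrak{L}_{\mathrm{val}}}
\newcommand\Th{\mathrm{Th}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\ps[1]{{#1(\!(t)\!)}}
\newcommand\ul[1]{\underline{#1}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that in henselian valued fields of positive characteristic with a distinguished uniformizer, every existential sentence is equivalent to one of the form $\exists x\bigwedge_i\exists y\exists z\,G_i(x,y,z)=0$.
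Thus the open Hilbert's tenth problem for $\ps{\FF_q}$ with a parameter for $t$ is equivalent to its fragment of quantifier depth three, whereas depth two is known to be decidable.
Hypothesis \Rfour\ reduces to composita of function fields of surfaces, and monotonicity for the $\exists^n$-fragment fails for every $n\geq3$.
Over function fields of positive characteristic, all diophantine sets have the same normal form, so depth three is undecidable over $\FF_q(t)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
It is not known whether an algorithm can decide if a system of polynomial equations over $\FF_p(t)$ has a solution in $\ps{\FF_q}$.
For coefficients in $\FF_p$ there is such an algorithm \cite{AF16}.
For coefficients in $\FF_p(t)$, Denef and Schoutens \cite{DS} gave one that assumes resolution of singularities, and Anscombe, Dittmann and Fehm \cite{ADF23} weakened this assumption to the following.
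\begin{enumerate}
\item[\Rfour] A large field $F$ is existentially closed in every extension $E$ that carries a valuation which is trivial on $F$ and has residue field $F$.
\end{enumerate}
This holds for perfect $F$ \cite{Kuhlmann}, and for finitely generated $E/F$ it holds after a finite purely inseparable extension of constants \cite{KK}.
In general it is open, and it remains an assumption in recent work such as \cite{Dittmann}.
Anscombe and Fehm have therefore turned to fragments of the existential theory, defined by restricting the pattern of quantifiers (see Section \ref{sec:notation}).
Among their results are these:

\begin{theorem}[{\cite[Corollary 7.5, Theorem 6.4]{AF26}}]\label{thm:AF}\mbox{}
\begin{enumerate}
\item The $\exists_3\exists_1$-theory of $(\ps{\FF_q},t)$ is decidable. In particular, so is its $\exists^2$-theory.
\item Let $(K,v)$ and $(L,w)$ be henselian extensions of a $\mathbb{Z}$-valued field $(C,u)$ of residue characteristic zero, all three with a common uniformizer.
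For every $n$, the inclusion $\Th_{\exists^n}(Kv,Cu)\subseteq\Th_{\exists^n}(Lw,Cu)$ implies $\Th_{\exists^n}(K,v,C)\subseteq\Th_{\exists^n}(L,w,C)$.
\end{enumerate}
\end{theorem}

The natural next cases are to allow two quantifiers in the inner block in (1), and to allow positive characteristic in (2).
We show that the first case already contains the entire existential theory, and that the second is false.
Call a formula \emph{in surface form} if it has the shape
\begin{equation}\label{eq:surface}
 \exists x\ \bigwedge_{i=1}^m\ \exists y\,\exists z\ \ G_i(x,y,z)=0
\end{equation}
with polynomials $G_i$.
It says that finitely many surfaces, each mapping to the affine line, all have a rational point above one and the same $x$.
Such a formula is both $\exists_1\exists_2$ and $\exists^3$.
Our main result is the following (see Theorem \ref{thm:main} for more general parameters).

\begin{theorem}\label{thm:intro}
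Fix a prime $p$.
From an existential sentence $\varphi$ in the language of valued fields with a constant for $t$, one can compute a sentence in surface form, with coefficients in $\FF_p[t]$, that is equivalent to $\varphi$ in every henselian valued field of characteristic $p$ with uniformizer $t$.
\end{theorem}

\begin{corollary}\label{cor:intro}\mbox{}
\begin{enumerate}
\item $\Th_\exists(\ps{\FF_q},v_t,t)$ is many-one equivalent to $\Th_{\exists_1\exists_2}(\ps{\FF_q},t)$ and to $\Th_{\exists^3}(\ps{\FF_q},t)$.
\item \Rfour\ holds in characteristic $p$ as soon as it holds for those $E$ that are a compositum of finitely many function fields of transcendence degree at most one over a common subfield $F(x)$.
\item Theorem \ref{thm:AF}(2) fails in characteristic $p$, for every $p$ and every $n\geq3$.
\end{enumerate}
\end{corollary}

We do not prove \Rfour, and we do not settle the decidability of $\Th_\exists(\ps{\FF_q},v_t,t)$.
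What we determine is the quantifier depth at which the full problem appears.
Each conjunct in \eqref{eq:surface} involves only a surface, where resolution of singularities is classical, so all of the difficulty lies in intersecting the images of these surfaces in the line.

For function fields the method also handles formulas with free variables, and there it leads to undecidability (Theorem \ref{thm:global} and Corollary \ref{cor:undecidable}):

\begin{theorem}\label{thm:introglobal}
Every diophantine set over a global function field $K$ has a definition in surface form.
No algorithm decides the truth in $K$ of sentences in surface form, and the $\exists\forall\exists\exists$-theory of $K$ with parameters is undecidable.
\end{theorem}

The proofs rest on one observation: a single element $x$ can store an arbitrarily long list of Artin--Schreier classes, and each entry can be read off by an algebraic condition.
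We store all intermediate results of a computation in $x$.
Each conjunct of \eqref{eq:surface} then checks one step, using $y$ for the input of that step and $z$ for the Artin--Schreier roots.

The closest precedent we know is over the natural numbers, where Matiyasevich and Robinson \cite{MR} represented every recursively enumerable set by two existential quantifiers followed by a conjunction of one-quantifier conditions.
Artin--Schreier equations have been a basic tool for definability in characteristic $p$ since the work of Pheidas \cite{Pheidas}.
The number of existential quantifiers in prenex form is studied in \cite{DDF}, where it is shown that in characteristic $p$ some conjunctions need surprisingly few quantifiers.
The passage to smooth points in Lemma \ref{lem:robust} follows \cite{DS,ADF23}.

\section{Notation}\label{sec:notation}

\noindent
All fields have characteristic $p>0$.
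We write $\wp(w)=w^p-w$, so that $\wp(K)$ is an additive subgroup of $K$, and $b^p\equiv b$ modulo $\wp(K)$ for all $b\in K$.
A valued field $(K,v)$ has valuation ring $\OO_v$, value group $vK$ and residue field $Kv$, and $v(0)=\infty$.
A uniformizer is an element of least positive value; the value group need not be $\mathbb{Z}$.

Languages and fragments are as in \cite{AF26}.
The language $\Lval$ consists of $\Lring$ and a predicate for the valuation ring, and $\Lring(C)$ and $\Lval(C)$ have constants for the elements of $C$.
An $\exists_n$-formula is a quantifier-free formula preceded by at most $n$ existential quantifiers.
An $\exists_m\exists_n$-formula is a positive boolean combination of $\exists_n$-formulas preceded by at most $m$ existential quantifiers.
The $\exists^0$-formulas are the quantifier-free ones, and an $\exists^{n+1}$-formula is a positive boolean combination of $\exists^n$-formulas preceded by at most one existential quantifier.
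So $n$ bounds the depth of nesting in an $\exists^n$-formula, but not the number of quantifiers.
For each of these classes, $\Th$ with the corresponding subscript denotes the set of true positive boolean combinations of sentences in the class.
A formula in surface form may have free variables, which then occur in the $G_i$.

\section{Storing computations in Artin--Schreier classes}

\noindent
In this section $t$ is transcendental over $\FF_p$, and $K$ is any field containing $\FF_p(t)$.
We first note that several Artin--Schreier conditions cost only one quantifier.

\begin{lemma}\label{lem:merge}
There is $\Phi\in\FF_p[t][Z,A_1,A_2,A_3]$, monic in $Z$, such that for all $K$ and all $\alpha_1,\alpha_2,\alpha_3\in K$, the polynomial $\Phi(Z,\alpha_1,\alpha_2,\alpha_3)$ has a zero in $K$ if and only if $\alpha_1,\alpha_2,\alpha_3\in\wp(K)$.
\end{lemma}

\begin{proof}
The product
$$
 \prod_{\ul{\epsilon}\in\FF_p^3}\Big(Z-\sum_{i=1}^3t^i(W_i+\epsilon_i)\Big)
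$$
is invariant under each substitution $W_i\mapsto W_i+1$, and so it equals $\Phi(Z,\wp(W_1),\wp(W_2),\wp(W_3))$ for some $\Phi$.
The zeros of $\Phi(Z,\ul{\alpha})$ are the sums $\sum_it^iw_i$ with $w_i\in K^{\rm sep}$ and $\wp(w_i)=\alpha_i$.
This gives one direction.
Conversely, suppose that such a sum lies in $K$.
An automorphism of $K^{\rm sep}/K$ maps each $w_i$ to $w_i+\epsilon_i$ with $\epsilon_i\in\FF_p$, and it fixes the sum, so $\sum_it^i\epsilon_i=0$.
Hence all $\epsilon_i$ vanish, and all $w_i$ lie in $K$.
\end{proof}

Fix $r\geq1$ and put
$$
 c_j=t^{jp^r}\qquad(j=1,\dots,r).
$$
The next lemma shows that the classes of $c_1x,\dots,c_rx$ in $K/\wp(K)$ can be prescribed independently.

\begin{lemma}\label{lem:store}
There are linear forms $\ell_0,\dots,\ell_{r-1}$ over $\FF_p(t)$ in $r+1$ variables such that, for all $K$ and all $\xi,z_1,\dots,z_r\in K$, the element
$$
 x=\xi^{p^r}+\sum_{i=0}^{r-1}\ell_i(\xi,\ul{z})^{p^i}
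$$
satisfies $c_jx\equiv z_j$ modulo $\wp(K)$ for $j=1,\dots,r$.
\end{lemma}

\begin{proof}
Put $\tau_i=t^{p^{r-i}}$ for $0\leq i\leq r$, so that $c_j=(\tau_i^j)^{p^i}$.
For $x_0,\dots,x_r\in K$ we have
$$
 c_j\sum_{i=0}^rx_i^{p^i}=\sum_{i=0}^r(\tau_i^jx_i)^{p^i}\equiv\sum_{i=0}^r\tau_i^jx_i\pmod{\wp(K)}.
$$
It therefore suffices to take $x_r=\xi$ and to solve the linear system $\sum_{i<r}\tau_i^jx_i=z_j-t^j\xi$ for $j=1,\dots,r$.
Its matrix is of Vandermonde type, and it is invertible because the $\tau_i$ are distinct and nonzero.
\end{proof}

In a henselian field we will need the stored values to depend on $x$ itself.

\begin{lemma}\label{lem:storehens}
Let $v$ be a nontrivial henselian valuation on $K$, let $d\geq1$, and let $z_1,\dots,z_r\in K[X,X^{-1}]$ be Laurent polynomials in which no exponent exceeds $d$.
Let $N>dp^r$ be prime to $p$.
Then for every $\gamma\in vK$ there is $x\in K^\times$ with $v(x)<\gamma$ and
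$$
 c_jx^N\equiv z_j(x)\pmod{\wp(K)}\qquad(j=1,\dots,r).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:store} it suffices to solve
$$
 x^N=\xi^{p^r}+\sum_{i<r}\ell_i(\xi,\ul{z}(x))^{p^i}
$$
with $v(x)<\gamma$.
Substituting $\xi=\lambda^{-N}$ and $x=\lambda^{-p^r}\eta$, and multiplying by $\lambda^{Np^r}$, we obtain
$$
 \eta^N=1+\sum_{i<r}\Big(\lambda^{Np^{r-i}}\,\ell_i\big(\lambda^{-N},\ul{z}(\lambda^{-p^r}\eta)\big)\Big)^{p^i}.
$$
In the arguments of $\ell_i$, all exponents of $\lambda$ are at least $-N$, while $Np^{r-i}>N$.
So the equation has the form $\eta^N-1-\lambda Q(\lambda,\eta)=0$ with $Q\in K[\Lambda,Y,Y^{-1}]$.
For every $\lambda\in K^\times$ of sufficiently large value, $Y^N-1-\lambda Q(\lambda,Y)$ has coefficients in $\OO_v$ and reduces to $Y^N-1$.
Since $1$ is a simple zero of $Y^N-1$, Hensel's lemma gives a solution $\eta\in\OO_v^\times$.
Then $v(x)=-p^rv(\lambda)$, which is less than $\gamma$ once $v(\lambda)$ is large enough.
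\end{proof}

Since a conjunct of \eqref{eq:surface} has only one variable to spare, we must avoid multiplying two stored values.
Let $R$ be an $\FF_p[t]$-algebra.
A \emph{program} over $R$ is a sequence $g_1,\dots,g_r\in R[X_1,\dots,X_n]$ in which $g_k=X_k$ for $k\leq n$, and each later $g_k$ is obtained from earlier terms in one of two ways:
\begin{itemize}
\item as a \emph{difference} $g_k=g_i-g_j$, or
\item as a \emph{substitution} $g_k=P(g_i)$, where $P\in R[Y]$.
\end{itemize}
We call a polynomial \emph{programmable} if it occurs in some program.
Finitely many programmable polynomials always occur in a common program.
We put $\delta=t^p-t$.

\begin{lemma}\label{lem:program}\mbox{}
\begin{enumerate}
\item If $f$ and $g$ are programmable, then so is $\delta fg^p$.
\item For any finitely many $f_l\in R[X_1,\dots,X_n]$ there are $a,e\geq0$ such that all $\delta^af_l^{p^e}$ are programmable.
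\end{enumerate}
\end{lemma}

\begin{proof}
The programmable polynomials form an $R$-submodule that contains $R$ and is closed under taking powers.
So for programmable $f$ and $g$, the polynomial
$$
 B(f,g):=(f+g)^{p+1}-f^{p+1}-g^{p+1}=f^pg+fg^p
$$
is programmable.
Now (1) follows from $B(f,tg)-tB(f,g)=\delta fg^p$.

Let $S$ be the set of those $f$ for which $\delta^af^{p^e}$ is programmable for some pair $(a,e)$.
If $(a,e)$ works for $f$, then so do $(a+1,e)$ and $(pa,e+1)$.
Hence a single pair works for any finitely many elements of $S$, and in particular $S$ is closed under differences.
If $(a,e)$ works for $f$ and $g$, then by (1) the polynomial
$$
 \delta\,(\delta^af^{p^e})^p\,(\delta^ag^{p^e})^p=\delta^{2ap+1}(fg)^{p^{e+1}}
$$
is programmable.
So $S$ is a subring containing $R$ and the variables, which proves (2).
\end{proof}

\section{The collapse for henselian valued fields}

\noindent
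Let $(C,u)$ be a valued field of characteristic $p$ with uniformizer $t$.
We call an extension $(K,v)$ of $(C,u)$ \emph{admissible} if it is henselian, has uniformizer $t$, and $K/C$ is separable.
For $C=\FF_p(t)$ separability is automatic, because a uniformizer is not a $p$-th power.

\begin{lemma}\label{lem:kernel}
Let $(K,v)$ be admissible.
The additive map
$$
 K\longrightarrow K/\wp(K),\qquad b\longmapsto[b]:=tb^p+\wp(K),
$$
has kernel $\OO_v$.
\end{lemma}

\begin{proof}
If $b\in\OO_v$, then $v(tb^p)>0$, and so $tb^p\in\wp(K)$ by Hensel's lemma.
If $b\notin\OO_v$, then $v(b)\leq-v(t)$ and thus $v(tb^p)<0$.
An equation $tb^p=\wp(w)$ would then force $v(t)+pv(b)=pv(w)$.
This is impossible, as the least positive element of $vK$ is not divisible by $p$.
\end{proof}

The class $[b]$ records $b$ only up to a bounded error.
We therefore bring existential sentences into a form that tolerates small errors.

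\begin{lemma}\label{lem:robust}
For every existential $\Lval(C)$-sentence $\varphi$ there are $s\geq1$ and $f_1,\dots,f_s,h\in\OO_u[X_1,\dots,X_n]$ such that the following are equivalent for every admissible $(K,v)$:
\begin{enumerate}
\item $(K,v)\models\varphi$.
\item There is $\ul{a}\in\OO_v^n$ with $f_l(\ul{a})=0$ for all $l$ and $h(\ul{a})\neq0$.
\item There is $\ul{a}\in\OO_v^n$ with $v(f_l(\ul{a}))>v(h(\ul{a}))$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The valuation ring and its complement are existentially $\Lring(t)$-definable, uniformly in henselian fields with uniformizer $t$ \cite[Proposition 3.3]{AF26}.
So we may assume that $\varphi$ asserts the existence of a $K$-point on an affine $C$-scheme of finite type.
Partition this scheme into finitely many regular locally closed subschemes.
A $K$-point of one of them lies over a point whose residue field is separable over $C$, and such a point is smooth \cite[Proposition 17.15.1]{EGA}.

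A smooth scheme is locally \'etale over an affine space, and an \'etale morphism is locally standard \'etale.
So the smooth loci are covered by finitely many open sets of the form $\{f=0,\ g\neq0\}\subseteq\mathbb{A}^d_C$ on which $\partial f/\partial X_d$ does not vanish.
Write the coordinates of a point as quotients of elements of $\OO_v$ with a common nonzero denominator, clear denominators, and multiply $g$ by the partial derivative.
This makes $\varphi$ equivalent, in all admissible fields, to a finite disjunction over $l=1,\dots,s$ of statements
$$
 \exists\ul{a}\in\OO_v^{d_l}\ \big(f^{(l)}(\ul{a})=0\ \wedge\ g^{(l)}(\ul{a})\neq0\big).
$$
Here $f^{(l)}$ and $g^{(l)}$ have coefficients in $\OO_u$, and $g^{(l)}$ is a multiple over $\OO_u$ of the partial derivative of $f^{(l)}$ in its last variable.
If the disjunction is empty, we use the pair $f^{(1)}=1$, $g^{(1)}=0$.

Take disjoint sets of variables for different $l$, introduce new variables $S_1,\dots,S_s$, and put
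$$
 f_l=S_lf^{(l)},\qquad h=\sum_{l=1}^sS_l\,(g^{(l)})^2.
$$
For $(1)\Rightarrow(2)$, set $S_l=1$ for one true disjunct and all other $S_l$ to $0$.
The implication $(2)\Rightarrow(3)$ is clear.

Assume (3).
Some summand of $h(\ul{a})$ has value at most $v(h(\ul{a}))$, and for this $l$ we get $v(f^{(l)}(\ul{a}))>2v(g^{(l)}(\ul{a}))$.
The relevant partial derivative of $f^{(l)}$ has value at most $v(g^{(l)}(\ul{a}))$ at $\ul{a}$.
By the Newton form of Hensel's lemma, we thus reach a zero of $f^{(l)}$ by adding to the last coordinate an element of value greater than $v(g^{(l)}(\ul{a}))$.
This does not change the value of $g^{(l)}$, so the $l$-th disjunct holds.
\end{proof}

\begin{theorem}\label{thm:main}
For every existential $\Lval(C)$-sentence $\varphi$ there are $G_1,\dots,G_m\in C[X,Y,Z]$ such that, for every admissible $(K,v)$,
$$
 (K,v)\models\varphi\quad\Longleftrightarrow\quad K\models\exists x\bigwedge_{i=1}^m\exists y\,\exists z\ G_i(x,y,z)=0.
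$$
Moreover, in each solution of $G_i(x,y,z)=0$, the element $z$ is algebraic over $C(x,y)$.
\end{theorem}

\begin{proof}
Take $f_1,\dots,f_s,h$ from Lemma \ref{lem:robust}.
Conditions (2) and (3) of that lemma are unaffected if we apply $f\mapsto\delta^af^{p^e}$ to all of these polynomials at once.
By Lemma \ref{lem:program}(2) we may therefore assume that they are programmable over $\OO_u$.
Add one more variable, renumbering so that it is $X_n$ and occurs in none of $f_1,\dots,f_s,h$.
By Lemma \ref{lem:program}(1), the polynomial
$$
 H=\delta X_nh^p
$$
is programmable as well.
Fix a program $g_1,\dots,g_r$ over $\OO_u$ that contains $f_1,\dots,f_s$ and $H$.
Let $N=2p^{r+1}+1$, and for $x\in K$ put
$$
 \mu_k(x)=c_kx^N+\wp(K)\in K/\wp(K)\qquad(k=1,\dots,r).
$$
Consider the following finite list of conditions on $x$.
\begin{enumerate}[(a)]
\item $x\notin\OO_v$.
\item For each $k\leq n$: there is $y$ with $[y]=0$ and $\mu_k(x)=[x^2y]$.
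\item For each difference $g_k=g_i-g_j$: $\mu_k(x)=\mu_i(x)-\mu_j(x)$.
\item For each substitution $g_k=P(g_i)$: there is $y$ with $[y]=0$, $\mu_i(x)=[x^2y]$ and $\mu_k(x)=[x^2P(y)]$.
\item For each $k$ with $g_k\in\{f_1,\dots,f_s\}$: $\mu_k(x)=0$.
\item For each $k$ with $g_k=H$: $\mu_k(x)=[x]$.
\end{enumerate}
Condition (a) says that $x\neq0$ and $(tx)^{-1}\in\OO_v$.
By Lemma \ref{lem:kernel} it is equivalent to
$$
 \exists z\ \ t^{p-1}x^p(z^p-z)=1.
$$
Each of the other conditions asks for a $y$ such that at most three polynomials in $x$ and $y$, with coefficients in $C$, take values in $\wp(K)$.
By Lemma \ref{lem:merge} it is equivalent to $\exists y\exists z\,G(x,y,z)=0$ for some $G$ that is monic in $Z$.
None of these polynomials depends on $K$.
It remains to show that $\varphi$ holds if and only if some $x\in K$ satisfies (a)--(f).

Suppose first that $x$ satisfies (a)--(f).
By (b) and Lemma \ref{lem:kernel} there are $a_1,\dots,a_n\in\OO_v$ such that
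\begin{equation}\label{eq:content}
 \mu_k(x)=[x^2g_k(\ul{a})]
\end{equation}
holds for $k\leq n$.
We prove \eqref{eq:content} for all $k$ by induction.
For a difference it follows from (c) and the additivity of $[\,\cdot\,]$.
For a substitution $g_k=P(g_i)$, take $y$ as in (d).
Then $y\in\OO_v$ and $[x^2y]=[x^2g_i(\ul{a})]$, so $y\equiv g_i(\ul{a})$ modulo $x^{-2}\OO_v$.
Since $P$ has coefficients in $\OO_v$, it follows that $P(y)\equiv g_k(\ul{a})$ modulo $x^{-2}\OO_v$.
Hence $\mu_k(x)=[x^2P(y)]=[x^2g_k(\ul{a})]$, as required.

Now (e) and (f) give $f_l(\ul{a})\in x^{-2}\OO_v$ for all $l$, and $H(\ul{a})\in x^{-1}+x^{-2}\OO_v$.
As $v(x)<0$, we conclude that
$$
 v(h(\ul{a}))\leq v(H(\ul{a}))=-v(x)<-2v(x)\leq v(f_l(\ul{a}))
$$
for all $l$.
So $\varphi$ holds by Lemma \ref{lem:robust}.

Conversely, suppose that $\varphi$ holds.
Choose $\ul{a}'\in\OO_v^{n-1}$ with $f_l(\ul{a}')=0$ for all $l$ and $h(\ul{a}')\neq0$.
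Put $\beta=(\delta h(\ul{a}')^p)^{-1}$ and
$$
 z_k(X)=t\,\big(X^2g_k(\ul{a}',\beta X^{-1})\big)^p\in K[X,X^{-1}].
$$
No exponent in $z_k$ exceeds $2p$.
So Lemma \ref{lem:storehens} gives $x\in K^\times$ with $v(x)<\min\{0,v(\beta)\}$ and $c_kx^N\equiv z_k(x)$ modulo $\wp(K)$ for all $k$.
This means that \eqref{eq:content} holds for all $k$ with $\ul{a}=(\ul{a}',\beta x^{-1})\in\OO_v^n$.
Conditions (a), (c) and (e) follow at once.
For (b) take $y=a_k$, and for (d) take $y=g_i(\ul{a})$.
Finally, (f) holds because $x^2H(\ul{a})=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Apply Theorem \ref{thm:main} with $C=\FF_p(t)$, and clear denominators.
The henselian valued fields of characteristic $p$ with uniformizer $t$ form a recursively axiomatized class.
So an equivalent sentence in surface form can be found by enumerating formal proofs.
\end{proof}

\section{The collapse for function fields}

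\noindent
In a function field, an Artin--Schreier class can record an element without any error.

\begin{lemma}\label{lem:injective}
Let $K/F$ be a finitely generated separable transcendental extension.
There are $t\in K$, transcendental over $F$, and $e\geq1$ such that $tb^{p^e}\notin\wp(K)$ for all $b\in K^\times$.
If $K=F(t)$, one may take this $t$ and $e=2$.
\end{lemma}

\begin{proof}
After enlarging $F$ inside $K$, we may assume that $K$ is the function field of a smooth geometrically integral curve over $F$.
Choose $t$ with a simple pole at a closed point whose residue field is separable over $F$.
This pole stays simple over $\overline{F}$, and it suffices to prove the claim for $K\overline{F}$.
So assume that $F$ is algebraically closed.

We have $dt\neq0$, so the orders $\nu(t)$ and $\nu(dt)$ are bounded as $\nu$ ranges over the normalized valuations of $K/F$.
Choose $e\geq1$ such that, for all $\nu$,
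\begin{equation}\label{eq:e}
 p^e>\nu(t)\qquad\text{and}\qquad(p-1)p^e>p(\nu(dt)+1)-\nu(t).
\end{equation}
For $K=F(t)$ this holds with $e=2$.

Suppose that $tb^{p^e}=\wp(w)$ with $b\neq0$, and that $\nu(b)<0$ for some $\nu$.
Then $\nu(tb^{p^e})<0$, and so $p\nu(w)=\nu(t)+p^e\nu(b)$.
Differentiating gives $dw=-b^{p^e}dt$, and therefore
$$
 p^e\nu(b)+\nu(dt)=\nu(dw)\geq\nu(w)-1.
$$
Eliminating $\nu(w)$ yields $-(p-1)p^e\nu(b)\leq p(\nu(dt)+1)-\nu(t)$, which contradicts \eqref{eq:e}.
Thus $b$ has no pole, so $b\in F^\times$.
But then $tb^{p^e}$ has a simple pole, and no element of $\wp(K)$ does.
\end{proof}

\begin{theorem}\label{thm:global}
Let $K$ and $t$ be as in Lemma \ref{lem:injective}, and let $C$ be a subfield of $K$ containing $t$.
Every existential $\Lring(C)$-formula $\varphi(\ul{\omega})$ is equivalent in $K$ to a formula
$$
 \exists x\bigwedge_{i=1}^m\exists y\,\exists z\ G_i(\ul{\omega},x,y,z)=0
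$$
with polynomials $G_i$ over $C$.
If $C$ is finitely generated, these can be computed from $\varphi$.
\end{theorem}

\begin{proof}
In a field, inequations and disjunctions can be eliminated.
So we may assume that $\varphi$ has the form $\exists\ul{a}\bigwedge_lf_l(\ul{a})=0$, with $f_l\in R[X_1,\dots,X_n]$ and $R=C[\ul{\omega}]$.
By Lemma \ref{lem:program}(2) we may also assume that all $f_l$ occur in a program $g_1,\dots,g_r$ over $R$.
Fix values in $K$ for $\ul{\omega}$.
This time put
$$
 [b]=tb^{p^e}+\wp(K),\qquad\mu_k(x)=c_kx+\wp(K).
$$
The map $b\mapsto[b]$ is additive, and it is injective by Lemma \ref{lem:injective}.
Consider the following conditions on $x$.
\begin{enumerate}[(a)]
\item For each $k\leq n$: there is $y$ with $\mu_k(x)=[y]$.
\item For each difference $g_k=g_i-g_j$: $\mu_k(x)=\mu_i(x)-\mu_j(x)$.
\item For each substitution $g_k=P(g_i)$: there is $y$ with $\mu_i(x)=[y]$ and $\mu_k(x)=[P(y)]$.
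\item For each $k$ such that $g_k$ is one of the $f_l$: $\mu_k(x)=0$.
\end{enumerate}
By Lemma \ref{lem:merge}, each of them has the form $\exists y\exists z\,G(\ul{\omega},x,y,z)=0$.

If $\ul{a}$ is a common zero of the $f_l$, then Lemma \ref{lem:store} gives $x$ with $\mu_k(x)=[g_k(\ul{a})]$ for all $k$, and this $x$ satisfies (a)--(d).
Conversely, let $x$ satisfy (a)--(d), and choose $a_k$ with $\mu_k(x)=[a_k]$ for $k\leq n$.
Then $\mu_k(x)=[g_k(\ul{a})]$ for all $k$ by induction, since injectivity forces $y=g_i(\ul{a})$ in (c).
By (d) and injectivity, $\ul{a}$ is a common zero of the $f_l$.
Every step of the construction is explicit, which gives the last assertion.
\end{proof}

\section{Applications}

\noindent
Corollary \ref{cor:intro}(1) is immediate from Theorem \ref{thm:intro}, and the same argument applies to every henselian valued field of characteristic $p$ with uniformizer $t$.
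We turn to \Rfour.
It holds unconditionally for $\exists_3\exists_1$-sentences \cite[Remark 5.4, Corollary 7.4]{AF26}.
In contrast:

\begin{theorem}\label{thm:R4}
For each prime $p$, the following are equivalent, where $E/F$ ranges over the extensions of characteristic $p$ that satisfy the hypotheses of \Rfour.
\begin{enumerate}
\item $F$ is always existentially closed in $E$.
\item Every $\exists_1\exists_2$-$\Lring(F)$-sentence that holds in $E$ holds in $F$.
\item $F$ is existentially closed in $E$ whenever $E=E_1\cdots E_m$, where the $E_i$ are finitely generated extensions of transcendence degree at most one of $F(x)$, for some $x\in E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (3).
Assume (2) or (3).
Let $E/F$ be given, and let $\varphi$ be an existential $\Lring(F)$-sentence that holds in $E$.
Let $C=F(t)^h$ be the henselization of $F(t)$ for the $t$-adic valuation $v_t$.
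It is henselian and hence large.

The Gauss extension to $E(t)$ of the given valuation is trivial on $F(t)$ and has residue field $F(t)$.
Pass to its henselization, and then to the unramified extension $(L,w)$ with residue field $C$.
By Hensel's lemma, $C$ embeds into $L$ over $F(t)$ as a section of the residue map.
So $L/C$ satisfies the hypotheses of \Rfour, and in particular it is separable \cite[Lemma 2.6.9]{FJ}.
The composite $v$ of $w$ and $v_t$ is henselian with uniformizer $t$.
Thus both $(L,v)$ and $(C,v_t)$ are admissible extensions of $(C,v_t)$.

Let $\psi$ be the sentence in surface form that Theorem \ref{thm:main} associates with $\varphi$.
Since $E\subseteq L$, the sentence $\varphi$ holds in $L$, and hence so does $\psi$.
Under (2), we get directly that $\psi$ holds in $C$.
Under (3), choose witnesses $x,y_i,z_i\in L$ for $\psi$.
Each $C(x,y_i,z_i)$ has transcendence degree at most one over $C(x)$.
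Applying (3) to their compositum, with the restriction of $w$, shows again that $\psi$ holds in $C$.
In both cases $\varphi$ holds in $C\subseteq\ps{F}$, and therefore in $F$, because $F$ is large.
\end{proof}

To disprove monotonicity, we need residue fields that sentences of bounded depth cannot separate.

\begin{proposition}\label{prop:fields}
For every $p$ and every $n\geq1$ there are fields $k$ and $l$ of characteristic $p$ with $\Th_{\exists^n}(k)\subseteq\Th_{\exists^n}(l)$ and $\Th_\exists(k)\not\subseteq\Th_\exists(l)$.
\end{proposition}

\begin{proof}
Let $A$ be a simple abelian variety over $\FF_p$ with $\dim A>n$, which exists by \cite{HZ}.
Let $k$ be the perfect hull of $\FF_p(A)$.
Below, $E$ denotes a relatively algebraically closed subfield of $k$, and for $a\in k$ we write $E_a$ for the relative algebraic closure of $E(a)$ in $k$.
These fields are perfect, so $E_a/E$ is regular.
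We define regular extensions $T_m(E)$ of $E$ recursively.
Let $T_0(E)=E$, and let $T_{m+1}(E)$ be the fraction field of the tensor product over $E$ of the fields $T_m(E_a)$, for all $a\in k$.
Put $l=T_n(\FF_p)$.

By induction on $m$, every $\exists^m$-sentence with parameters from $E$ that holds in $k$ also holds in $T_m(E)$.
Indeed, if $a\in k$ witnesses $\exists x\,\chi(x)$, where $\chi$ is a positive boolean combination of $\exists^m$-formulas, then $\chi(a)$ holds in $T_m(E_a)$, and hence in the extension $T_{m+1}(E)$.
In particular, $\Th_{\exists^n}(k)\subseteq\Th_{\exists^n}(l)$.

We claim that $A(T_m(E))=A(\FF_p)$ whenever ${\rm trdeg}(E/\FF_p)+m<\dim A$.
Let first $m=0$ and $P\in A(E)$.
Applying a power of the Frobenius endomorphism to $P$ gives a point of $A(\FF_p(A))$, that is, a morphism $A\rightarrow A$.
Its image has dimension at most ${\rm trdeg}(E/\FF_p)<\dim A$.
As $A$ is simple, the morphism is constant, and so $P\in A(\FF_p)$.

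For the inductive step, let $P\in A(T_{m+1}(E))$.
Then $P$ is a rational map $Y_1\times\dots\times Y_s\dashrightarrow A$, where each $Y_i$ is a geometrically integral $E$-variety whose function field lies in some $T_m(E_a)$.
By a theorem of Weil \cite[Chapter II, \S1, Theorem 3]{Lang}, over $\overline{E}$ we have $P=\sum_iP_i$ with rational maps $P_i\colon Y_i\dashrightarrow A$ that are unique up to additive constants.
Suppose that $P_i$ is defined over a Galois extension of $E$ of degree $d$.
By uniqueness, the sum of its $d$ conjugates differs from $dP_i$ by a constant.
This sum lies in $A(E(Y_i))$, so it is constant by the inductive hypothesis.
Hence $P_i$ is constant.
Thus $P\in A(E)=A(\FF_p)$, and the claim is proved.

In particular $A(l)=A(\FF_p)$.
The existential sentence stating that $A$ has more than $|A(\FF_p)|$ rational points therefore fails in $l$, while it holds in $k$.
\end{proof}

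\begin{corollary}\label{cor:failure}
For every $p$ and every $n\geq1$ there are fields $k$ and $l$ of characteristic $p$ with $\Th_{\exists^n}(k)\subseteq\Th_{\exists^n}(l)$, and a sentence in surface form over $\FF_p[t]$ that holds in $\ps{k}$ but not in $\ps{l}$.
\end{corollary}

\begin{proof}
Take $k$ and $l$ from Proposition \ref{prop:fields}, and an existential sentence $\chi$ that holds in $k$ but not in $l$.
The statement that the residue field satisfies $\chi$ is an existential sentence about the valued field.
Apply Theorem \ref{thm:intro} to it.
\end{proof}

With $(C,u)=(\FF_p(t),v_t)$, this completes the proof of Corollary \ref{cor:intro}.

\begin{remark}
Depth three cannot be lowered in Theorem \ref{thm:intro}.
For $n=4$, the fields in Corollary \ref{cor:failure} satisfy $\Th_{\exists_3\exists_1}(\ps{k},t)\subseteq\Th_{\exists_3\exists_1}(\ps{l},t)$, by \cite[Theorem 5.5, Corollary 7.4]{AF26}.
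So the sentence found there is not equivalent in both fields to any $\exists_3\exists_1$-sentence of the ring language, and in particular not to any $\exists^2$-sentence.
\end{remark}

Finally, we deduce Theorem \ref{thm:introglobal}, whose first assertion is a special case of Theorem \ref{thm:global}.

\begin{corollary}\label{cor:undecidable}
Let $K$ be a global function field.
No algorithm decides whether a sentence in surface form with coefficients in $K$ holds in $K$.
In particular, the $\exists_1\exists_2$-theory, the $\exists^3$-theory and the prenex $\exists\forall\exists\exists$-theory of $K$ with parameters are undecidable.
For $K=\FF_q(t)$, the single parameter $t$ suffices.
\end{corollary}

\begin{proof}
The existential theory of $K$ with parameters is undecidable.
This is due to Pheidas \cite{Pheidas} and Videla \cite{Videla} for $\FF_q(t)$ with the parameter $t$, and to Shlapentokh \cite{Shlapentokh} and Eisentr\"ager \cite{Eisentraeger} in general.
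Now apply Theorem \ref{thm:global}.
For the prenex statement, note that \eqref{eq:surface} is equivalent to
$$
 \exists x\,\forall w\,\exists y\,\exists z\ \bigwedge_{i=1}^m\big(w\neq t^i\ \vee\ G_i(x,y,z)=0\big).\qedhere
$$
\end{proof}

\begin{remark}
The preprint \cite{Def} shows that the existential theory of $F(t)$ with the parameter $t$ is undecidable for every field $F$ of positive characteristic.
By Theorem \ref{thm:global}, the conclusions of Corollary \ref{cor:undecidable} then hold for all these fields as well.
\end{remark}

\end{document}
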